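\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mcS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Global Well-posedness of a 3D Q-tensor Model\\
for Liquid Crystals with Cubic Elastic Energy}
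\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $L^2$ gradient flow of the Landau-de Gennes energy with four
elastic constants. Iyer, Xu and Zarnescu showed that in two dimensions this
flow has a global solution when the data have finite energy and are small in
$L^\infty$. Their proof uses a maximum principle, which is lost in three
dimensions. We prove global well-posedness in three dimensions, for all elastic
constants whose quadratic part is strongly elliptic, and for small initial and
boundary data that are merely bounded and measurable. Our constants depend
neither on the bulk coefficients nor on the size of the domain. We also show
that they can be chosen independently of its shape if and only if the dimension
is two or $L_2+L_3=0$.
\end{abstract}

\section{Introduction}

This paper concerns the relaxation of a nematic liquid crystal whose elastic
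energy contains a cubic term. Our aim is to solve the corresponding gradient
flow globally in time in three dimensions, where it is a quasilinear system
without a maximum principle.

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded smooth domain and let
$\mcS^{(d)}$ be the space of symmetric traceless $d\times d$ matrices. The
Landau-de Gennes energy of $Q:\Omega\to\mcS^{(d)}$ is
$\E[Q]=\int_\Omega(\mathcal F_{el}+\mathcal F_{bulk})\,dx$, where
\begin{align*}
\mathcal F_{el}&=L_1|\nabla Q|^2+L_2\del_jQ_{ik}\del_kQ_{ij}
 +L_3\del_jQ_{ij}\del_kQ_{ik}+L_4Q_{lk}\del_kQ_{ij}\del_lQ_{ij},\\
\mathcal F_{bulk}&=\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4\tr^2(Q^2).
\end{align*}
We always assume
\begin{equation}\label{bulk}
a\in\R,\qquad b\ge0,\qquad c>0,
\end{equation}
and we set $b=0$ when $d=2$, since then $\tr(Q^3)=0$. The $L_4$ term is needed
to obtain distinct splay and bend constants in the Oseen-Frank theory, but it
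makes $\E$ unbounded from below \cite{BM,IXZ}.

Let $\Pi$ be the orthogonal projection onto $\mcS^{(d)}$, let
$(\nabla Q\odot\nabla Q)_{ij}=\del_iQ_{kl}\del_jQ_{kl}$, and put
\[
L=L_2+L_3,\qquad \LL Q=2L_1\Delta Q+2L\,\Pi(\nabla\dv Q).
\]
The $L^2$ gradient flow of $\E$ is
\begin{equation}\label{flow}
\del_tQ=\LL Q+L_4\big[2\del_k(Q_{kl}\del_lQ)-\Pi(\nabla Q\odot\nabla Q)\big]
 -aQ+b\,\Pi(Q^2)-c|Q|^2Q,
\end{equation}
and we prescribe
\begin{equation}\label{data}
Q|_{t=0}=Q_0,\qquad Q|_{\del\Omega}=\tilde Q .
\end{equation}
The symbol of $-\LL$ has the quadratic form $2L_1|\xi|^2|S|^2+2L|S\xi|^2$ on
$\mcS^{(d)}$. For $|S|=|\xi|=1$, the number $|S\xi|^2$ equals $1/2$ if $d=2$
and ranges over $[0,2/3]$ if $d=3$. So $\LL$ is strongly elliptic, in the sense
of Legendre and Hadamard, exactly when
\begin{equation}\label{elliptic}
2L_1+L>0\quad(d=2),\qquad\qquad L_1>0\ \text{ and }\ 3L_1+2L>0\quad(d=3).
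\end{equation}
This is our only assumption on $L_1,L_2,L_3$. It is weaker than pointwise
coercivity of the quadratic part of $\mathcal F_{el}$.

Equation \eqref{flow} is not parabolic where $|L_4||Q|$ is large, so the central
question is whether small solutions stay small. Iyer, Xu and Zarnescu
\cite[Theorem 2.1]{IXZ} answered it for $d=2$. They obtained a unique global
weak solution when $Q_0\in H^1\cap L^\infty$, $\tilde Q\in H^{3/2}(\del\Omega)$,
and both $\|Q_0\|_{L^\infty}^2$ and $|a|/c$ are below a constant depending on
the $L_i$ and $\Omega$. Cai, Shen and Xu \cite{CSX} gave another construction
through a numerical scheme, and Liu, Wu and Xu \cite{LWX} extended the result to
the co-rotational Beris-Edwards system on the two dimensional torus. These works
rely on the fact that for $d=2$ the operator $\LL$ is a multiple of the
Laplacian, which gives a maximum principle for $|Q|^2$.

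For $d=3$ and $L\neq0$ the operator $\LL$ couples the components of $Q$, and
such operators do not obey the maximum modulus principle \cite{KM}. The three
dimensional results for anisotropic energies that we know of set $L_4=0$
\cite{HD}, are local in time \cite{LW}, or replace the cubic term by a coercive
one \cite{FHM}. Contreras and Lamy \cite[Remark 1.1]{CL} point out the
difficulty of bounding $|Q|$ uniformly in the correlation length, even for
minimizers with $L_4=0$.

We prove the following.
\begin{itemize}
\item Small solutions are bounded for all time by a fixed multiple of the size
of the data and of the bulk equilibria, throughout the range \eqref{elliptic}
(Proposition~\ref{prop:bound}).
\item Problem \eqref{flow}--\eqref{data} is globally well-posed in two and three
dimensions for small data in $L^\infty$, with no further regularity
(Theorem~\ref{thm:main} and Proposition~\ref{prop:stab}).
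\item For $d=3$ and $L\ne0$, suitable domains amplify small data by an
arbitrarily large factor (Theorem~\ref{thm:domain}). Thus the exact preservation
of smallness found in \cite{IXZ} does not extend to three dimensions.
\end{itemize}

We replace the maximum principle by a blow-up argument in the tradition of
\cite{GS,AG}. If a small solution were much larger than its data, rescaling
would give a nonzero bounded solution of a semilinear system with zero data. A
Liouville theorem, which uses the gradient structure and $d\le3$, excludes this.

The main difficulty is to show that the limit does have zero boundary values.
With only $L^\infty$ control of the data, the cubic term contributes terms of
order $\dist(x,\del\Omega)^{-2}$ to \eqref{flow}, and these could leave a
boundary layer. We treat them by the weighted integrations by parts developed
for linear equations with Carleson conditions on the coefficients
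\cite{KP,DH,DHM}. For systems, the square function estimate of \cite{DHM}
requires more than the Legendre-Hadamard condition. Lemma~\ref{lem:weighted}
avoids this restriction: the relevant quadratic form need not be positive, but
it is positive on approximate solutions. For rough initial data in problems
without a lateral boundary, see Koch and Lamm \cite{KL} and, in the scalar case,
Auscher and Bechtel \cite{AB}.

\subsection*{Plan of this paper.}
Section~\ref{sec:main} contains the precise statements. In
Section~\ref{sec:traces} we estimate small solutions and study their traces.
Section~\ref{sec:global} proves global well-posedness, and
Section~\ref{sec:domain} examines the dependence on the domain. The weighted
inequality and the Liouville theorem are proved in Appendices~\ref{app:weighted}
and~\ref{app:liouville}.

\section{Main results and notational conventions}\label{sec:main}

Assumptions \eqref{bulk} and \eqref{elliptic} are in force throughout. We write
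$\Omega_T=\Omega\times(0,T]$ and let $n$ be the inner unit normal of
$\del\Omega$. The boundary data may depend on time.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{flow}--\eqref{data} on $\Omega_T$ is a bounded
smooth map $Q:\Omega_T\to\mcS^{(d)}$ which satisfies \eqref{flow} and for which,
as $h\downarrow0$,
\[
Q(\cdot,h)\to Q_0\ \text{ in }L^2(\Omega),\qquad
Q(x+hn(x),t)\to\tilde Q(x,t)\ \text{ in }L^2(\del\Omega\times(0,T)).
\]
It is \emph{global} if it is a solution for every $T$.
\end{definition}

Define
\begin{equation}\label{rho}
\rho=\begin{cases}\dfrac{b+\sqrt{b^2-24ac}}{2\sqrt6\,c}&\text{if }b^2\ge24ac,\\[6pt]
0&\text{otherwise},\end{cases}
\qquad
M=\max\big\{\|Q_0\|_{L^\infty},\|\tilde Q\|_{L^\infty},\rho\big\}.
\end{equation}
Here $\rho$ is the largest norm of a critical point of $\mathcal F_{bulk}$. For
$d=2$ we have $\rho^2=\max\{-a,0\}/c$, so smallness of $\rho$ plays the role of
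the hypothesis on $|a|/c$ in \cite{IXZ}. We first state the substitute for the
maximum principle, and then the continuous dependence on the data.

\begin{proposition}\label{prop:bound}
There are $\eta_1>0$ and $K\ge1$, depending only on $L_1$, $L$ and $\Omega$,
such that every solution that is continuous on $\overline{\Omega_T}$ and has
$|L_4|\|Q\|_{L^\infty(\Omega_T)}\le\eta_1$ satisfies
$\|Q\|_{L^\infty(\Omega_T)}\le KM$.
\end{proposition}

\begin{proposition}\label{prop:stab}
There are $\eta_2>0$ and $K_2\ge1$, depending only on $d$, $L_1$ and $L$, with
the following property. If $Q^1,Q^2$ are solutions on $\Omega_T$ bounded by $m$,
and $|L_4|m\le\eta_2$, then
\[
\|Q^1-Q^2\|_{L^\infty(\Omega_T)}\le K_2e^{\Lambda T}
\max\big\{\|Q^1_0-Q^2_0\|_{L^\infty},\|\tilde Q^1-\tilde Q^2\|_{L^\infty}\big\},
\]
where $\Lambda$ depends only on $\Omega$, $m$ and the coefficients.
\end{proposition}

\begin{theorem}\label{thm:main}
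Let $\Omega\subset\R^d$, $d=2,3$, be a bounded smooth domain. There are
$\eta_0>0$ and $K\ge1$, depending only on $L_1$, $L$ and $\Omega$, such that the
following holds whenever $Q_0\in L^\infty(\Omega)$,
$\tilde Q\in L^\infty(\del\Omega\times(0,\infty))$ and
\begin{equation}\label{small}
|L_4|\,M\le\eta_0 .
\end{equation}
\begin{enumerate}
\item[(i)] Problem \eqref{flow}--\eqref{data} has a global solution with
$\|Q\|_{L^\infty(\Omega\times(0,\infty))}\le KM$. It satisfies
$|L_4|\|Q\|_{L^\infty}\le\eta_2$, and it is the only solution that does.
\item[(ii)] Suppose also that $Q_0\in H^1(\Omega)$ and that
$\tilde Q=Q_0|_{\del\Omega}\in H^{3/2}(\del\Omega)$ is independent of time. Then
for every $T$,
\begin{equation}\label{class}
Q\in L^2(0,T;H^2)\cap H^1(0,T;L^2)\cap L^\infty(\Omega_T),
\end{equation}
and $\E[Q(T)]+\int_0^T\|\del_tQ\|_{L^2}^2\,dt=\E[Q_0]$. Moreover $Q$ is the only
weak solution in the class \eqref{class} with $|L_4|\|Q\|_{L^\infty}\le\eta_2$.
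\end{enumerate}
\end{theorem}

\begin{remark}
The class \eqref{class} is that of \cite[Definition 3.1]{IXZ}, so part (ii) is
the three dimensional version of their theorem. Part (i) also allows data with
discontinuities and infinite energy. A dilation of $\Omega$ amounts to
multiplying $a,b,c$ by a common factor, which does not change $\rho$. Hence
$\eta_0$ and $K$ depend on the shape of $\Omega$ but not on its size. If
$L_4=0$, condition \eqref{small} is void, and the bound $KM$ holds for all data,
uniformly in the correlation length.
\end{remark}

It is natural to ask whether one can take $K=1$, or at least remove the
dependence on the shape.

\begin{theorem}\label{thm:domain}
\begin{enumerate}
\item[(i)] If $d=2$ or $L=0$, then Theorem~\ref{thm:main} holds with $K=1$ and
with $\eta_0$ independent of $\Omega$.
\item[(ii)] Let $d=3$ and $L\ne0$. Fix $L_4$, and fix $a,b,c$ with $b^2<24ac$,
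so that $\rho=0$. For every $N\ge1$ there are a bounded smooth domain $\Omega$
and $G\in C^\infty(\overline\Omega;\mcS^{(3)})$ with $|G|\le1$ such that, for
all small $s>0$, the solution with $Q_0=sG$ and $\tilde Q=sG|_{\del\Omega}$ has
$\|Q\|_{L^\infty}>Ns$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our constants come from compactness. Unlike those of \cite{IXZ} they are not
explicit, and we do not determine the optimal $\eta_0$.
Theorem~\ref{thm:domain}(ii) shows that $K$ is unbounded over the class of smooth
domains. It does not assert that small data can blow up.
\end{remark}

\subsection*{Notational conventions.}
Repeated indices are summed, a dot is the Euclidean (Frobenius) product, and
$\|\cdot\|$ is the $L^2$ norm in space. We put $P=\del_t-\LL$ and write
$\LL=A_{ij}\del_i\del_j$ with symmetric linear maps $A_{ij}=A_{ji}$. By
\eqref{elliptic} and Plancherel's theorem there is $\nu>0$ with
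\begin{equation}\label{garding}
A_{ij}\xi_i\xi_j\ge\nu|\xi|^2,\qquad
\int A_{ij}\del_iv\cdot\del_jv\,dx\ge\nu\|\nabla v\|^2\quad\text{for }v\in H^1_0 .
\end{equation}
A constant is \emph{universal} if it depends only on $d,L_1,L$, and $C$ always
denotes such a constant. Constants $C'$ and those implied by $O(\cdot)$ may
depend on other quantities that are fixed in the argument at hand, such as
cutoff functions. The space $W^{2,1}_p$ consists of the maps with
$u,\nabla u,\nabla^2u,\del_tu\in L^p$, and $C^{2,1}$ is defined likewise. We let
$X_p\subset W^{2,1}_p(\Omega_T)$ be the subspace with zero initial and lateral
values.

We use the classical linear theory \cite[Chapter VII]{LSU}, \cite{DHP}. For
$1<p<\infty$, a system $\del_t-a_{ij}\del_i\del_j$ whose coefficients are
continuous on $\overline{\Omega_T}$ and satisfy the Legendre-Hadamard condition
is an isomorphism $X_p\to L^p(\Omega_T)$. For $p>d+2$ it remains one after adding
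lower order terms with coefficients in $L^p$. The corresponding local $L^p$
estimates hold, as do the Schauder estimates for H\"older coefficients. Since
$6>d+2$, maps in $W^{2,1}_6$ and their spatial gradients are H\"older continuous.

\section{Estimates and traces for small solutions}\label{sec:traces}

To treat solutions and their differences together we enlarge the class of
equations. Let $u$ take values in $\mcS^{(d)}$ or in $(\mcS^{(d)})^3$, with $\LL$
acting on each factor. We call a smooth $u$ an \emph{$(\eps,\ell)$-solution} if
$|u|\le1$ and
\begin{equation}\label{model}
Pu=B_1(u,\nabla^2u)+B_2(\nabla u,\nabla u)+f(u),
\end{equation}
where $B_1,B_2$ are constant bilinear maps of norm at most $\eps$, and $f$ is a
polynomial of degree at most three with $|f|+|Df|\le\ell^{-2}$ on the unit ball.
If $Q$ solves \eqref{flow} and $|Q|\le m$, then $Q/m$ is an
$(\eps,\ell)$-solution with
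\begin{equation}\label{ell}
\eps=C|L_4|m,\qquad \ell^{-2}=4(|a|+bm+cm^2).
\end{equation}
The rescaling $u(rx,r^2t)$ replaces $\ell$ by $\ell/r$. Rotating $x$ and the
tensors simultaneously preserves $\LL$, $\eps$ and $\ell$. Throughout this section
$\eps\le\eps_*$, where $\eps_*>0$ is a sufficiently small universal constant.

\subsection{A priori estimates for derivatives}

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item[(a)] Let $u$ be an $(\eps,\ell)$-solution on
$\overline{B_r}\times[-r^2,0]$ with $r\le\ell$. Then each derivative of
$u(rx,r^2t)$ is bounded on $B_{1/4}\times[-1/16,0]$ by a constant depending only
on its order and on $d,L_1,L$.
\item[(b)] Let $p\in\{2,6\}$ and $G\in W^{2,1}_p(\Omega_T)$. If $u$ is an
$(\eps,\ell)$-solution on $\Omega_T$ and $u-G\in X_p$, then
$\|u\|_{W^{2,1}_p}\le C'(1+\|G\|_{W^{2,1}_p})$, where $C'$ depends only on
$L_1,L,\Omega,T,\ell$.
\end{enumerate}
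\end{lemma}

\begin{proof}
For $|u|\le1$, the Gagliardo-Nirenberg inequality on a smooth bounded domain $D$
gives
\begin{equation}\label{GN}
\big\||\nabla u|^2\big\|_{L^p(D)}\le C\|\nabla^2u\|_{L^p(D)}+C_D .
\end{equation}
For $w\in X_p$ the linear theory gives
\begin{equation}\label{Lp}
\|\del_tw\|_{L^p}+\|\nabla^2w\|_{L^p}\le C\|Pw\|_{L^p}+C_\Omega\|w\|_{L^p}.
\end{equation}
The leading constants are universal. Indeed, both estimates follow from those in
$\R^d$ and in a half-space by a partition of unity of bounded overlap, at a scale
where the boundary is almost flat. Derivatives of the partition only produce
lower order terms.

By \eqref{GN}, the right side of \eqref{model} has $L^p$ norm at most
$C\eps\|\nabla^2u\|_{L^p}+C'$. Applying \eqref{Lp} to $u-G$ and absorbing proves
(b).

For (a), rescale so that $r=1$, and let $\Phi(s)$ be the norm of
$(\nabla^2u,\del_tu)$ in $L^6(B_s\times(-s^2,0))$. The interior $L^6$ estimate
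and \eqref{GN} give
\[
\Phi(s)\le C\eps\,\Phi(s')+C(s'-s)^{-2},\qquad \tfrac12\le s<s'\le1 .
\]
Since $\Phi(1)<\infty$, iteration along $s_j=1-2^{-j}$ yields $\Phi(1/2)\le C$.
So $u$ and $\nabla u$ obey universal H\"older bounds. The Schauder estimates for
the operator $P-B_1(u,\nabla^2\,\cdot\,)$ give the rest.
\end{proof}

In particular, a sequence of $(\eps,\ell)$-solutions has a subsequence converging
to an $(\eps,\ell)$-solution, smoothly away from the initial and lateral
boundaries. We now examine what happens at those boundaries.

\subsection{Initial values}

\begin{lemma}\label{lem:initial}
Let $B$ be a ball and let $u$ be an $(\eps,\ell)$-solution on $B\times(0,T]$ with
$u(t)\to u_0$ in $L^2(B)$ as $t\to0$. Let $\chi$ and $\varphi$ be scalar and
vector valued functions in $C_c^\infty(B)$, and let $w=w(x)$ be smooth with
$|w|\le1$. Then
\begin{gather}
\|\chi(u(t)-w)\|^2+\nu\int_0^t\|\chi\nabla u\|^2\,ds
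 \le\|\chi(u_0-w)\|^2+C't,\label{init1}\\
\Big|\int(u(t)-u_0)\cdot\varphi\,dx\Big|\le C'(t+\eps),\label{init2}
\end{gather}
where $C'$ depends on $\chi,\varphi,w,\ell$ but not on $u$ or $\eps$.
\end{lemma}

\begin{proof}
Put $v=\chi(u-w)$, multiply \eqref{model} by $\chi v$, and integrate the second
order terms by parts. We have $\chi\nabla u=\nabla v+O(1)$ and
$\nabla(\chi v)=\chi(\nabla v+O(1))$, so \eqref{garding} gives
\[
\frac12\frac d{dt}\|v\|^2\le-(\nu-C\eps)\|\chi\nabla u\|^2+C'\|\chi\nabla u\|+C'.
\]
This proves \eqref{init1}. If $\chi=1$ on $\supp\varphi$, testing with $\varphi$
gives $|\frac d{dt}\int u\cdot\varphi\,dx|\le C'+C'\eps\|\chi\nabla u\|^2$. Now
\eqref{init2} follows from \eqref{init1} with $w=0$.
\end{proof}

\subsection{Lateral boundary values}

Write $x=(x',y)$ with $y=x_d$, and put $A=A_{dd}$. In this subsection, unmarked
integrals are space-time integrals over $\{y>0\}$. Define
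\[
e(v)=y|\nabla v|^2+y^3\big(|\nabla^2v|^2+|\del_tv|^2\big),\qquad
\BB(v)=\int y\,Pv\cdot v+\frac12\int_{\{y=0\}}Av\cdot v .
\]
The following linear estimate is proved in Appendix~\ref{app:weighted}.

\begin{lemma}\label{lem:weighted}
If $v$ is smooth and compactly supported in $\{(x,t)\in\R^{d+1}:y\ge0\}$, then
\[
\BB(v)\le C\int e(v)\qquad\text{and}\qquad
\int e(v)\le C\,\BB(v)+C\int y^3|Pv|^2 .
\]
\end{lemma}

Let $\Sigma=\{|x'|<1,\ |t|<1\}$, which we identify with a subset of $\{y=0\}$. By
a \emph{test function} we mean a function that is smooth up to $y=0$ and has
compact support in $\Sigma\times[0,1)$. A smooth map $u$ on
$\Sigma\times(0,y_0)$, for some $y_0\in(1,2]$, is \emph{$\eps$-admissible} if
\begin{gather}
|u|\le1,\qquad y|\nabla u|+y^2\big(|\nabla^2u|+|\del_tu|\big)\le C_*,\label{adm1}\\
Pu=E_{ij}(x,u)\del_i\del_ju+R,\qquad \|E_{ij}\|_{C^1}\le C_*\eps,\qquad
|R|\le C_*\big(\eps|\nabla u|^2+y^{-1}\big).\label{adm2}
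\end{gather}
The universal constant $C_*$ is fixed as follows. Consider an
$(\eps,\ell)$-solution, $\eps>0$, near a lateral boundary point at an interior
time. Rotate, rescale by a small factor, and pass to normal coordinates, in which
$y$ is the distance to the boundary. If the factor is small enough, the change of
coordinates is within $\eps$ of the identity in $C^2$. By
Lemma~\ref{lem:reg}(a) and the chain rule, the resulting map satisfies
\eqref{adm1}--\eqref{adm2} with a universal $C_*$. The factor depends only on
$\eps$, $\ell$ and the geometry near the point.

If $u$ is $\eps$-admissible and $h>0$ is small, then $u^h(x',y,t)=u(x',y+h,t)$ is
$\eps$-admissible and smooth up to $y=0$.

\begin{lemma}\label{lem:nonlinear}
Let $u$ be $\eps$-admissible and smooth up to $y=0$. Then
$y^3|Pu|^2\le C(\eps^2e(u)+1)$, and for every test function $\psi$,
\begin{equation}\label{nonlinear}
\Big|\int y\,Pu\cdot\psi\Big|\le
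C\int\Big(|\psi|\big(\eps\,e(u)+1\big)+\eps\,e(u)^{1/2}e(\psi)^{1/2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The pointwise bound is immediate from \eqref{adm1}--\eqref{adm2}. For
\eqref{nonlinear}, substitute
\[
\del_y^2u=(A+E_{dd})^{-1}\Big(\del_tu-R-\sum_{(i,j)\ne(d,d)}(A_{ij}+E_{ij})\del_i\del_ju\Big)
\]
in the right side of \eqref{adm2}. The terms containing $R$ are bounded directly.
All the others have the form $\int y\,\Phi\cdot\del_i\del_ju$ with $i<d$, or
$\int y\,\Phi\cdot\del_tu$, where $\Phi$ vanishes outside $\supp\psi$ and
\[
|\nabla\Phi|\le C\eps\big(|\nabla\psi|+|\psi|(1+|\nabla u|)\big),\qquad
|\del_t\Phi|\le C\eps\big(|\del_t\psi|+|\psi||\del_tu|\big).
\]
We integrate by parts in $x_i$ in the first case. In the second we write
$y=\del_y(y^2/2)$ and integrate by parts in $y$ and then in $t$. There are no
boundary terms, and
\[
\int y\,\Phi\cdot\del_i\del_ju=-\int y\,\del_i\Phi\cdot\del_ju,\qquad
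\int y\,\Phi\cdot\del_tu=\frac12\int y^2\big(\del_t\Phi\cdot\del_yu-\del_y\Phi\cdot\del_tu\big).
\]
By the definition of $e$ and by \eqref{adm1}, both are bounded by the right side
of \eqref{nonlinear}.
\end{proof}

\begin{proposition}\label{prop:trace}
\begin{enumerate}
\item[(a)] Every $\eps$-admissible $u$ has a trace $g=\lim_{h\to0}u|_{y=h}$ in
$L^2(\Sigma)$.
\item[(b)] Let $u_k$ and $u$ be $\eps$-admissible with traces $g_k$ and $g$, and
let $u_k\to u$ in $C^{2,1}_\loc(\Sigma\times(0,1))$. If $g_k\to g_\infty$ weakly
in $L^2(\Sigma)$, then $|g_\infty-g|\le C\eps$ almost everywhere. If the
convergence is strong, then $g_\infty=g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be a scalar test function. If $v$ is admissible, or is the difference
of two admissible maps, then \eqref{adm1} gives
\begin{equation}\label{comm}
e(v)=O(y^{-1}),\qquad e(\chi v)^{1/2}=|\chi|e(v)^{1/2}+O(y^{1/2}),\qquad
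P(\chi v)=\chi Pv+O(y^{-1}).
\end{equation}

\emph{Step 1: A square function estimate.}
Suppose that $u$ is smooth up to $y=0$. Apply Lemma~\ref{lem:weighted} to
$\chi u$, and Lemma~\ref{lem:nonlinear} with $\psi=\chi^2u$. Using \eqref{comm}
we find $\int\chi^2e(u)\le C\eps\int\chi^2e(u)+C_\chi$, and hence
\begin{equation}\label{square}
\int\chi^2e(u)\le C_\chi .
\end{equation}
Applying this to $u^h$ and using Fatou's lemma, we obtain \eqref{square} for every
$\eps$-admissible $u$.

\emph{Step 2: The defect measure.}
Let $w_k$ be $\eps$-admissible and smooth up to $y=0$, with $w_k\to u$ in
$C^{2,1}_\loc$. Let $h_k\to0$ and put $v_k=w_k-u^{h_k}$. By \eqref{square}, along
a subsequence,
\[
e(w_k)\,dx\,dt\rightharpoonup e(u)\,dx\,dt+\mu
\]
as measures on $\Sigma\times[0,1)$, where $\mu\ge0$ is carried by $\Sigma$. The
densities $e(u^{h_k})$ do not concentrate on $\Sigma$, because
$e(u^h)(y)\le e(u)(y+h)$ and $e(u)$ is locally integrable up to $\Sigma$. Since
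$e^{1/2}$ is a pointwise seminorm, the triangle inequality in a thin layer above
$\Sigma$ and \eqref{comm} give
\[
\int e(\chi v_k)\to\int\chi^2d\mu .
\]

Next, suppose that functions $J_k$, supported in $\supp\chi$, tend to zero locally
uniformly in $\{y>0\}$ and satisfy
$|J_k|\le C\eps\chi^2(e(w_k)+e(u^{h_k}))+O(1)$. Splitting off a thin layer again,
we get $\limsup\int|J_k|\le C\eps\int\chi^2d\mu$. By \eqref{comm} and
Lemma~\ref{lem:nonlinear}, this applies to $y^3|P(\chi v_k)|^2$ and to
$y\,(P(\chi v_k)-\chi Pv_k)\cdot\chi v_k$. It also applies to the integrands on
the right of \eqref{nonlinear} for $w_k$ and for $u^{h_k}$, with
$\psi=\chi^2v_k$. Therefore
\[
\limsup_k\Big(\int y^3|P(\chi v_k)|^2+\Big|\int y\,P(\chi v_k)\cdot\chi v_k\Big|\Big)
\le C\eps\int\chi^2d\mu .
\]
For small $\eps$, the two inequalities of Lemma~\ref{lem:weighted} now yield
\begin{equation}\label{defect}
\frac1C\int\chi^2d\mu\le\liminf_k\int_\Sigma\chi^2|v_k|^2
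\le\limsup_k\int_\Sigma\chi^2|v_k|^2\le C\int\chi^2d\mu .
\end{equation}
Take $w_k=u^{h_k'}$ with any $h_k'\to0$. Then $\mu=0$, so $u|_{y=h}$ is Cauchy in
$L^2_\loc(\Sigma)$ as $h\to0$. As $u$ is bounded, this proves (a).

\emph{Step 3: Identification of the trace.}
For (b), take $w_k=u_k^{h_k'}$, with $h_k'\to0$ so fast that
$w_k|_\Sigma-g_k\to0$ in $L^2$. Then $v_k|_\Sigma$ converges weakly to
$v=g_\infty-g$. Let $\varphi\in C_c^\infty(\Sigma)$ be vector valued and put
$\psi=\varphi(x',t)\zeta(y/\sigma)$, where $0<\sigma<1$,
$\zeta\in C_c^\infty([0,1))$ and $\zeta(0)=1$. If $P^*$ is the formal adjoint of
$P$, then
\[
\int y\,Pv_k\cdot\psi=-\int_\Sigma Av_k\cdot\varphi+\int v_k\cdot P^*(y\psi)
\longrightarrow-\int_\Sigma Av\cdot\varphi .
\]
Apply \eqref{nonlinear} to $w_k$ and $u^{h_k}$ and let $k\to\infty$. For fixed
$\sigma$ the last term of \eqref{nonlinear} has a uniformly bounded integrand, so
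\[
\Big|\int_\Sigma Av\cdot\varphi\Big|\le C\eps\int|\varphi|\,d\mu
+C\int_{\{y<\sigma\}}\Big(|\psi|(e(u)+1)+e(u)^{1/2}e(\psi)^{1/2}\Big).
\]
Since $\int e(\psi)$ is bounded independently of $\sigma$, the last integral tends
to zero with $\sigma$, by \eqref{square}. Thus $|v|\,dx'dt\le C\eps\mu$ as
measures.

As $|v_k|\le2$, the first inequality in \eqref{defect} gives $\mu\le C\,dx'dt$,
and so $|v|\le C\eps$. If $g_k$ converges strongly, it gives
$\mu\le C|v|^2dx'dt$. Then $|v|\le C\eps|v|^2\le2C\eps|v|$, which forces $v=0$.
\end{proof}

Part (b) also applies to $(\eps,\ell)$-solutions on smoothly converging domains,
since their normal coordinates converge smoothly.

\section{Global well-posedness for bounded data}\label{sec:global}

Both Propositions~\ref{prop:bound} and~\ref{prop:stab} will be reduced to the
following Liouville theorem, proved in Appendix~\ref{app:liouville}.

\begin{lemma}\label{lem:liouville}
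Let $d\le3$, and let $D$ be $\R^d$, a half-space or a bounded smooth domain. Let
$0<T\le\infty$ and $\alpha,\gamma\ge0$. Suppose that $u$ is a bounded smooth
solution of
\begin{equation}\label{limit}
Pu=-\alpha u-\gamma|u|^2u\qquad\text{in }D\times(-T,0)
\end{equation}
whose lateral trace, taken locally in $L^2$, is zero. If $T<\infty$, suppose also
that $u(t)\to0$ in distributions as $t\downarrow-T$. Then $u=0$, except possibly
when $D=\R^d$, $T=\infty$ and $\alpha=\gamma=0$.
\end{lemma}

\subsection{Control of the \texorpdfstring{$L^\infty$}{L-infinity} norm}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Suppose the statement is false. Then there are solutions $Q_k$, continuous up to
the boundary, with coefficients $a_k,b_k,c_k,L_{4,k}$, whose norms
$m_k=\|Q_k\|_{L^\infty}$ satisfy $|L_{4,k}|m_k\le1/k$ and $m_k>kM_k$. We pass to
subsequences freely.

We may assume that $b_k/(c_km_k)$ tends to $0$ or to $\infty$. Indeed, if it has a
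finite positive limit, stop $Q_k$ at the first time its norm reaches
$m_k/\sqrt k$, and call this number $m_k$. We still have $|L_{4,k}|m_k\to0$ and
$M_k/m_k\to0$.

If the limit is $0$, then $b_km_k=o(c_km_k^2)$. If it is $\infty$, then
$b_k^2<24a_kc_k$ for large $k$, since otherwise \eqref{rho} would give
$b_k\le2\sqrt6\,c_kM_k$. In this case $0\le b_km_k/a_k<24c_km_k/b_k\to0$.
Definition \eqref{rho} also gives $-a_k\le c_kM_k^2$. With $\ell_k$ as in
\eqref{ell}, we conclude in both cases that
\begin{equation}\label{coeff}
\ell_k^2\,b_km_k\to0,\qquad \ell_k^2\max\{-a_k,0\}\to0 .
\end{equation}

Choose $(x_k,t_k)$ with $|Q_k(x_k,t_k)|=m_k$. Then $x_k\in\Omega$ and $t_k>0$. Set
\[
r_k=\min\big\{\ell_k,\sqrt{t_k},\dist(x_k,\del\Omega)\big\},\qquad
u_k(x,t)=\frac{Q_k(x_k+r_kx,\,t_k+r_k^2t)}{m_k}.
\]
Then $u_k$ is a $(C/k,1)$-solution on $D_k\times(-T_k,0]$, where
$D_k=(\Omega-x_k)/r_k\supset B_1$ and $T_k=t_k/r_k^2\ge1$. The domains $D_k$
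converge locally smoothly to a domain $D$, which is $\R^d$, a half-space, or a
translated and dilated copy of $\Omega$. Also $T_k\to T\in[1,\infty]$.

By Lemma~\ref{lem:reg}(a), $u_k$ converges locally smoothly on $D\times(-T,0]$ to
a map $u$ with $|u(0,0)|=1$. By \eqref{coeff}, $u$ solves \eqref{limit} with
$\alpha=\lim r_k^2a_k\ge0$ and $\gamma=\lim r_k^2c_km_k^2\ge0$. The data of $u_k$
are bounded by $M_k/m_k\to0$. So the lateral trace of $u$ vanishes by
Proposition~\ref{prop:trace}(b), and if $T<\infty$ its initial value vanishes by
\eqref{init2}.

Finally, if $D=\R^d$ and $T=\infty$, then $r_k=\ell_k$ for large $k$, and so
$\alpha+\gamma=1/4$. Hence Lemma~\ref{lem:liouville} gives $u=0$ in every case,
which contradicts $|u(0,0)|=1$.
\end{proof}

\subsection{Continuous dependence}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Let $\delta$ be the maximum on the right side of the asserted estimate, and let
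$\lambda=\|Q^1-Q^2\|_{L^\infty(\Omega_T)}$. It suffices to prove
$\lambda\le K_2\delta$ for $T\le\tau$, where $\tau>0$ may depend on $\Omega$, $m$
and the coefficients. Iteration then gives the result with
$\Lambda=\tau^{-1}\log K_2$.

If $\lambda>0$, subtracting the two equations and using bilinearity shows that
\[
U=\frac1{\sqrt3}\Big(\frac{Q^1}m,\ \frac{Q^2}m,\ \frac{Q^1-Q^2}\lambda\Big)
\]
is a $(C|L_4|m,\ell/C)$-solution, with $\ell$ as in \eqref{ell}.

Suppose that for every $k$ the claim fails with $\eta_2=1/k$ and $K_2=k$. Then
there are a domain $\Omega^k$, coefficients and a bound $m_k$, with
$|L_{4,k}|m_k\le1/k$, for which pairs of solutions with $\lambda>k\delta$ exist on
arbitrarily short time intervals $(0,\tau_k]$. Choose $\tau_k$ so small that
$\sqrt{\tau_k}\le\ell_k/k$ and that the domains $\Omega^k/\sqrt{\tau_k}$, centered
at any boundary points, converge locally smoothly to half-spaces along
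subsequences.

Pick $(x_k,t_k)$ where $|Q^1-Q^2|\ge\lambda/2$, and rescale $U$ about this point by
$r_k=\min\{\sqrt{t_k},\dist(x_k,\del\Omega^k)\}$. By Lemma~\ref{lem:reg}(a), a
subsequence converges to a bounded solution of $PU=0$ on $D\times(-T,0]$. Here $D$
is $\R^d$ or a half-space, and $T<\infty$ if $D=\R^d$. The third component $v$ of
the limit has $v(0,0)\ne0$.

The data of the third components tend to zero uniformly. For each fixed
$\eps\in(0,\eps_*]$, the rescaled maps are $(\eps,1)$-solutions when $k$ is large,
and their traces converge weakly along a subsequence. By
Proposition~\ref{prop:trace}(b) the lateral trace of $v$ is at most $C\eps$. As
$\eps$ is arbitrary, it vanishes. If $T<\infty$, the initial value of $v$ vanishes
by \eqref{init2}. Lemma~\ref{lem:liouville} gives $v=0$, a contradiction.
\end{proof}

We may decrease $\eta_2$ by a universal factor. In particular we assume that
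$|L_4|m\le\eta_2$ implies $\eps\le\eps_*$ in \eqref{ell}, and that \eqref{flow} is
uniformly parabolic for $|L_4||Q|\le\eta_2$.

\subsection{Construction of solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ from Proposition~\ref{prop:bound} and put
\begin{equation}\label{eta0}
\eta_0=\frac{\min\{\eta_1,\eta_2\}}{2K}.
\end{equation}

\emph{Step 1: Smooth data.}
Let $G$ be smooth on $\overline{\Omega_T}$ with $|G|\le M$. Let $I$ be the set of
$s\in[0,1]$ for which \eqref{flow} has a solution $Q\in sG+X_6$ with
$\|Q\|_{L^\infty}\le KM$. Solutions in $W^{2,1}_6$ are continuous on
$\overline{\Omega_T}$, and they are smooth in $\Omega_T$ by Schauder theory.
Clearly $0\in I$. The set $I$ is closed by Lemma~\ref{lem:reg}(b) and compact
embedding.

It is also open. The difference of the two sides of \eqref{flow}, evaluated at
$sG+w$, is a smooth map of $(s,w)\in\R\times X_6$ into $L^6(\Omega_T)$. At a
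solution with $|Q|\le KM$, its derivative in $w$ is a parabolic operator with
continuous leading coefficients and lower order coefficients in $L^6$. This is an
isomorphism. The implicit function theorem gives solutions for nearby $s$. They
satisfy $|L_4|\|Q\|_{L^\infty}\le\eta_1$, because $|L_4|KM\le\eta_1/2$, and so
Proposition~\ref{prop:bound} bounds them by $KM$. Hence $1\in I$.

\emph{Step 2: Bounded data.}
Choose smooth maps $G_k$ on $\overline\Omega\times[0,\infty)$ with $|G_k|\le M$,
whose initial values converge to $Q_0$ in $L^2(\Omega)$ and whose lateral values
converge to $\tilde Q$ in $L^2_\loc$. Let $Q_k$ be the solution from Step 1 with
$G=G_k$ and $T=k$. By Lemma~\ref{lem:reg}(a), a subsequence converges locally
smoothly to a map $Q$ which satisfies \eqref{flow} and $|Q|\le KM$ on
$\Omega\times(0,\infty)$.

If $M=0$ then $Q=0$. Otherwise we apply Section~\ref{sec:traces} to $Q_k/(KM)$. By
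the strong case of Proposition~\ref{prop:trace}(b), the lateral trace of $Q$ is
$\tilde Q$. Inequality \eqref{init1}, without its gradient term, passes to the
limit. Letting $t\to0$ and then $w\to Q_0/(KM)$ in $L^2$ shows that $Q(t)\to Q_0$
in $L^2_\loc(\Omega)$. Since $Q$ is bounded, these local statements give the
convergences in Definition~\ref{def:sol}. Uniqueness follows from
Proposition~\ref{prop:stab}, and (i) is proved.

\emph{Step 3: Data of finite energy.}
Under the hypotheses of (ii), let $G$ solve the heat equation with data
\eqref{data}. Then $G\in W^{2,1}_2(\Omega_T)$ and $|G|\le M$. Translating inwards,
mollifying, and patching with a partition of unity, we obtain smooth $G_k\to G$ in
$W^{2,1}_2(\Omega_T)$. These operations are convex combinations, so $|G_k|\le M$.
By Lemma~\ref{lem:reg}(b) with $p=2$, the corresponding solutions are bounded in
$W^{2,1}_2(\Omega_T)$. They converge to $Q$ by Step 2 and uniqueness. This proves
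\eqref{class}, and in particular $Q\in C([0,T];H^1)$.

Let $Q^\sigma$ be a mollification of $Q$ in time. Then $\del_tQ^\sigma\in H^1_0$,
and $\frac d{dt}\E[Q^\sigma]=\int\frac{\delta\E}{\delta Q}(Q^\sigma)\cdot\del_tQ^\sigma\,dx$.
By \eqref{GN} we have $\nabla Q\in L^4(\Omega_T)$, so both factors converge in
$L^2$, locally in time, as $\sigma\to0$. This gives the energy identity.

\emph{Step 4: Uniqueness of weak solutions.}
Let $Q'$ be another weak solution as in (ii), and put $v=Q'-Q$. Test the difference
of the equations with $v$ and write $\nabla Q'=\nabla Q+\nabla v$. After an
integration by parts, the $L_4$ terms are bounded by the integral of
$C\eta_2|\nabla v|^2+C|L_4||\nabla Q||v||\nabla v|$. So
\[
\frac d{dt}\|v\|^2+\nu\|\nabla v\|^2\le CL_4^2\int_\Omega|\nabla Q|^2|v|^2\,dx+C'\|v\|^2 .
\]
Let $d_\Omega=\dist(\cdot,\del\Omega)$. Lemma~\ref{lem:reg}(a) gives
$|L_4||\nabla Q|\le C\eta_2(t^{-1/2}+d_\Omega^{-1})+C'$, and Hardy's inequality
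along normals gives $\|v/d_\Omega\|^2\le C\|\nabla v\|^2+C_\Omega\|v\|^2$. As
$\eta_2$ is small, it follows that
$\frac d{dt}\|v\|^2\le(\frac1{2t}+C')\|v\|^2$. Thus $t^{-1/2}e^{-C't}\|v(t)\|^2$
is nonincreasing. It tends to zero as $t\to0$, because
$\|v(t)\|^2\le t\|\del_tv\|_{L^2(\Omega_T)}^2$. Hence $v=0$.
\end{proof}

\section{Dependence on the domain}\label{sec:domain}

\begin{proof}[Proof of Theorem~\ref{thm:domain}(i)]
Here $\LL=\kappa\Delta$ with $\kappa=2L_1+L$, and we use the maximum principle for
$|Q|^2$, as in \cite{IXZ}. Let $Q$ be a solution that is continuous up to the
boundary, with $3|L_4||Q|\le\kappa$. If $|Q|$ had a maximum larger than $M$, then
at that point $\nabla|Q|^2=0$ and
\begin{multline*}
0\le\tfrac12\del_t|Q|^2=\tfrac12(\kappa\delta_{kl}+2L_4Q_{kl})\del_k\del_l|Q|^2
-(\kappa\delta_{kl}+3L_4Q_{kl})\del_kQ\cdot\del_lQ\\
-\big(a|Q|^2-b\tr(Q^3)+c|Q|^4\big).
\end{multline*}
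The first two terms on the right are nonpositive. The last is negative, since
$\tr(Q^3)\le|Q|^3/\sqrt6$ and $|Q|>\rho$. This is impossible, so
Proposition~\ref{prop:bound} holds with $K=1$ and $\eta_1=\kappa/3$. The constant
\eqref{eta0} is then universal.
\end{proof}

For the rest of this section let $d=3$ and $L\ne0$. Let $\Gamma$ be the
fundamental matrix of $-\LL$, whose Fourier transform is $(A_{ij}\xi_i\xi_j)^{-1}$.
It is symmetric, even, homogeneous of degree $-1$, and smooth away from the
origin. We first show that a source can push in any direction while keeping the
field below $1$ on its own support.

\begin{lemma}\label{lem:cone}
For $U\in\mcS^{(3)}$ with $|U|\le1$, the convex cone generated by
\[
\mathcal C(U)=\Big\{\int\phi\,dx:\ \phi\in C_c^\infty(\R^3;\mcS^{(3)}),\
|U+\Gamma*\phi|<1\text{ on }\supp\phi\Big\}
\]
is all of $\mcS^{(3)}$.
\end{lemma}

\begin{proof}
This is clear if $|U|<1$, so let $|U|=1$. Let $\phi$ be a compactly supported
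measure whose potential is continuous and satisfies $U\cdot(\Gamma*\phi)<0$ on
$\supp\phi$. Mollifying, and multiplying by a small constant, we see that a
positive multiple of $\int\phi$ lies in $\mathcal C(U)$.

Let $\sigma$ be the uniform probability measure on the unit sphere. On the closed
unit ball, $\Gamma*\sigma$ equals the spherical mean of $\Gamma$. This is Newton's
argument. From an interior point, let $r(\omega)$ be the distance to the sphere in
the direction $\omega$, and let $\vartheta$ be the angle of incidence. The
potential is the mean over $\omega$ of $\Gamma(\omega)r(\omega)/\cos\vartheta$, and
$r(\omega)+r(-\omega)=2\cos\vartheta$. The spherical mean of $\Gamma$ is symmetric
and commutes with the irreducible action of $SO(3)$ on $\mcS^{(3)}$, so it is a
scalar $\gamma_0$. Positivity of the symbol gives $\gamma_0>0$.

If the lemma fails, there is $H\ne0$ with $H\cdot F\le0$ for all
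$F\in\mathcal C(U)$. The measures $F\sigma$ with $U\cdot F<0$ show that $H$ is a
positive multiple of $U$.

There is a unit vector $\omega$ for which $\Gamma(\omega)U$ is not a multiple of
$U$. Otherwise $U$ would be an eigenvector of the symbol for every $\xi$, and since
$L\ne0$, $\Pi(U\xi\otimes\xi)$ would be a multiple of $U$. But $U$ has two
orthonormal eigenvectors $\xi$ with nonzero eigenvalues, and the two corresponding
tensors $\Pi(\xi\otimes\xi)$ are linearly independent.

We can therefore choose $F\perp U$ with $U\cdot\Gamma(\omega)F<0$. On its support,
the measure $F(\sigma+\sigma(\cdot-R\omega))$ has potential
$\gamma_0F+R^{-1}\Gamma(\omega)F+O(R^{-2})$. For a large fixed $R$ this has
negative product with $U$. The same remains true with $F+sU$ in place of $F$, for
small $s>0$. Since $H\cdot(F+sU)>0$, we have a contradiction.
\end{proof}

We now replace a given source by a cloud of small ones. Their size is the critical
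one in the homogenization of perforated domains \cite{CM}.

\begin{lemma}\label{lem:cloud}
There is $\theta\in(0,1)$ with the following property. If
$f\in C_c^\infty(\R^3\setminus\{0\};\mcS^{(3)})$ and $|\Gamma*f|\le1$ on
$\supp f$, then there are $f_h\in C_c^\infty(\R^3\setminus\{0\};\mcS^{(3)})$, for
small $h>0$, such that $|\Gamma*f_h|\le\theta$ on $\supp f_h$ and
$\Gamma*f_h(0)\to\Gamma*f(0)$ as $h\to0$.
\end{lemma}

\begin{proof}
For each $|U|\le1$, Lemma~\ref{lem:cone} provides finitely many $\phi$ whose
integrals positively span $\mcS^{(3)}$. The strict inequalities defining
$\mathcal C(U)$ persist, with a uniform margin, in a neighborhood of $U$. Cover the
closed unit ball by finitely many such neighborhoods. This gives profiles
$\phi_1,\dots,\phi_q$, with integrals $F_i$, and a number $\theta_0\in(0,1)$, all
independent of $f$.

Put $u=\Gamma*f$. Using a partition of unity subordinate to this cover, evaluated
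at $u(x)$, we can write $f=\sum_i\alpha_iF_i$. Here the $\alpha_i\ge0$ are
continuous and supported in $\supp f$, and
\begin{equation}\label{profiles}
\alpha_i(p)>0\quad\Longrightarrow\quad
|u(p)+\Gamma*\phi_i|\le\theta_0\ \text{ on }\supp\phi_i .
\end{equation}
The points of the lattices $h(\mathbb Z^3+(i/q,0,0))$, $1\le i\le q$, are at least
$h/q$ apart. For $p$ in the $i$-th lattice with $\alpha_i(p)>0$, set
\[
r_p=h^3\alpha_i(p),\qquad \phi^p(x)=r_p^{-2}\phi_i\Big(\frac{x-p}{r_p}\Big),
\qquad\text{and let}\qquad f_h=\sum_p\phi^p .
\]
Then $\Gamma*\phi^p(x)=(\Gamma*\phi_i)((x-p)/r_p)$. For $|x-p|\ge h/(2q)$ this
equals $h^3\alpha_i(p)\Gamma(x-p)F_i+O(h^6|x-p|^{-2})$. The sum over all such $p$
is a Riemann sum for $u(x)$, up to an error $O(h^3)$. It converges to $u(x)$
uniformly in $x$, since the points within distance $r\ge h$ of $x$ contribute
$O(r^2)$.

Hence $\Gamma*f_h(0)\to u(0)$. Moreover $\Gamma*f_h=u(p)+\Gamma*\phi^p+o(1)$ on
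$\supp\phi^p$, uniformly in $p$. By \eqref{profiles} we may take
$\theta=(1+\theta_0)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}(ii)]
Start from any $f$ as in Lemma~\ref{lem:cloud} with $\Gamma*f(0)\ne0$, and
repeatedly replace $f$ by $f_h/\theta$ with $h$ small. After finitely many steps,
$u=\Gamma*f$ satisfies $|u|\le1$ on $\supp f$ and $|u(0)|>2N$. Let
$\lambda\in(1,2)$ be a regular value of $|u|$, and let $\Omega$ be the component of
$\{|u|>\lambda\}$ containing $0$. It is smooth, and it is bounded because $u$
decays at infinity. The map $u/\lambda$ is annihilated by $\LL$ in $\Omega$, has
norm $1$ on $\del\Omega$, and has norm greater than $N$ at the origin.

Let $z_\infty$ solve $\LL z_\infty=az_\infty$ in $\Omega$ with the same boundary
values, and recall that $a>0$. Shrinking $\Omega$ and these boundary values by a
dilation has the same effect as decreasing $a$. So we may assume
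$|z_\infty(0)|>N$.

Let $G$ be the harmonic extension of the boundary values, so that $|G|\le1$. The
solution of $Pz=-az$ with initial and boundary values $G$ converges to $z_\infty$
in $L^2(\Omega)$ as $t\to\infty$, by \eqref{garding}. Thus
$\|z\|_{L^\infty(\Omega_T)}>N$ for some $T$. Let $Q^s$ be the solution of
\eqref{flow} with data $sG$. The implicit function theorem at $s=0$, as in Step 1
of the proof of Theorem~\ref{thm:main}, gives $Q^s/s\to z$ in
$W^{2,1}_6(\Omega_T)$. The convergence is therefore uniform, and the result
follows.
\end{proof}

\appendix

\section{The weighted inequality}\label{app:weighted}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
We have $\int y\,\del_tv\cdot v=0$ and
\[
-\int y\,A\del_y^2v\cdot v=\int y\,A\del_yv\cdot\del_yv-\frac12\int_{\{y=0\}}Av\cdot v .
\]
Each remaining term of $\LL$ contains a tangential derivative, which we integrate
by parts. This shows $|\BB(v)|\le C\int y|\nabla v|^2$.

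For the second inequality take the Fourier transform in $(x',t)$, with dual
variables $(\xi,\tau)$. The operator $P$ becomes
\[
\hat Pv=-Av''-2i\sum_{j<d}\xi_jA_{jd}v'+\sum_{j,k<d}\xi_j\xi_kA_{jk}v+i\tau v .
\]
All terms of the inequality are invariant under the parabolic rescaling of $y$ and
$(\xi,\tau)$, so we may assume $|\xi|^2+|\tau|=1$. For complex valued $v$ on
$[0,\infty)$ put
\begin{gather*}
\|v\|_*^2=\int_0^\infty\Big((y+y^3)(|v|^2+|v'|^2)+y^3|v''|^2\Big)dy,\\
\hat\BB(v)=\re\int_0^\infty y\,\hat Pv\cdot\bar v\,dy+\frac12Av(0)\cdot\bar v(0).
\end{gather*}
The integration by parts above shows that $\hat\BB$ is a Hermitian form with
$|\hat\BB(v)|\le C\|v\|_*^2$. By Plancherel's theorem it suffices to prove, for
compactly supported $v$,
\begin{equation}\label{ode}
\|v\|_*^2\le C\hat\BB(v)+C\int_0^\infty y^3|\hat Pv|^2\,dy .
\end{equation}

The vector $W=(v,v')$ solves a constant coefficient system $W'=\mathsf MW+F$, with
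$F=(0,-A^{-1}\hat Pv)$. By \eqref{garding}, $\mathsf M$ has no eigenvalue on the
imaginary axis. Let $\pi_-$ and $\pi_+$ be its stable and unstable spectral
projections. They depend continuously on $(\xi,\tau)$, which ranges over a compact
set, so all constants below are universal. Write $W=W_0+W_1$, where
\[
W_0(y)=e^{(y-1)\mathsf M}\pi_-W(1),\qquad
W_1(y)=\int_1^ye^{(y-s)\mathsf M}\pi_-F\,ds-\int_y^\infty e^{(y-s)\mathsf M}\pi_+F\,ds .
\]
Accordingly $v=v_0+v_1$, where $\hat Pv_0=0$ and $v_0$ decays exponentially.

For a universal $\beta>0$ we have
$|W_1(y)|\le C\int_{\min\{y,1\}}^\infty e^{-\beta|y-s|}|F(s)|\,ds$. For $y<1$ we
use the Cauchy-Schwarz inequality on $s>1$, together with Hardy's inequality
\[
\int_0^1y\Big(\int_y^1|F|\,ds\Big)^2dy\le\int_0^1y^3|F|^2\,dy .
\]
For $y>1$ we use Young's inequality for convolutions, together with
$y\le s(1+|y-s|)$ for $s\ge1$. Since $W_1'=\mathsf MW_1+F$, the result is
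\begin{equation}\label{v1}
\|v_1\|_*^2\le C\int_0^\infty y^3|\hat Pv|^2\,dy .
\end{equation}

A decaying solution of $\hat Pv_0=0$ with $v_0(0)=0$ vanishes. Indeed, extending it
by zero and using Plancherel's theorem in $y$ gives
$0=\re\int_0^\infty\hat Pv_0\cdot\bar v_0\,dy\ge\nu\int_0^\infty|v_0'|^2dy$. By
finite dimensionality and compactness, every decaying solution therefore satisfies
$\|v_0\|_*\le C|v_0(0)|$. Hence
\[
\hat\BB(v_0)=\tfrac12Av_0(0)\cdot\bar v_0(0)\ge C^{-1}\|v_0\|_*^2 .
\]
As $\hat\BB$ is bounded, it follows that
$\hat\BB(v)\ge C^{-1}\|v\|_*^2-C\|v_1\|_*^2$. With \eqref{v1} this proves
\eqref{ode}.
\end{proof}

\section{The Liouville theorem}\label{app:liouville}

\begin{proof}[Proof of Lemma~\ref{lem:liouville}]
If $T<\infty$, extend $u$ by zero to $t\le-T$. It then solves \eqref{limit} in
distributions on $D\times(-\infty,0)$.

We first check regularity up to $\del D$. Let $\varphi$ be smooth, compactly
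supported in $\overline D\times(-\infty,0)$, and zero on $\del D$. Test the equation
with $\varphi$ cut off at distance $h$ from $\del D$. The error is $O(h)$ plus a
constant times the mean of $|u|$ over a bounded piece of the layer of width $h$,
and it tends to zero because the trace vanishes. So
$\int u\cdot P^*\varphi=-\int(\alpha+\gamma|u|^2)u\cdot\varphi$.

For a cutoff $\chi$, the map $\chi u$ thus solves, in the same very weak sense, a
Dirichlet problem for $P$ in a bounded smooth cylinder, with zero data and right
side in $L^\infty+\dv L^\infty$. Such solutions are unique by duality, so $\chi u$
is the energy solution. The local $L^p$ and Schauder estimates now show that $u$ is
smooth up to $\del D$, vanishes there, and has bounded derivatives.

Suppose that $\alpha=\gamma=0$ and $D$ is unbounded. The linear estimates at scale
$R$ give $|\nabla u|\le C\|u\|_{L^\infty}/R$ for all $R$, so $u$ is constant. It
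vanishes if $D$ is a half-space or $T<\infty$.

In the other cases let $\phi=\exp(-\sqrt{1+|x|^2/R^2})$, so that
$|\nabla\phi|\le\phi/R$, and put
\[
Y=\int_D\phi^2|u|^2\,dx,\qquad Z=\int_D\phi^2\big(\nu|\nabla u|^2+\gamma|u|^4\big)\,dx .
\]
Testing \eqref{limit} with $\phi^2u$ and applying \eqref{garding} to $\phi u$ gives
\begin{equation}\label{Y}
Y'+2\alpha Y+Z\le CR^{-2}Y .
\end{equation}
If $\alpha>0$, or if $D$ is bounded (by Poincar\'e's inequality), then for large $R$
we get $Y'\le-\beta Y$ with $\beta>0$. Since $Y$ is bounded on $(-\infty,0)$, it is
zero.

It remains to treat $\alpha=0$ and $\gamma>0$. Young's inequality gives
$(C+1)R^{-2}Y\le Z/2+C'R^{d-4}$, with $C'$ independent of $R$. So \eqref{Y} becomes
$Y'+R^{-2}Y+Z/2\le C'R^{d-4}$. As $Y$ is bounded on $(-\infty,0)$, we obtain for all
$t<0$
\begin{equation}\label{YZ}
Y(t)\le C'R^{d-2},\qquad\int_{t-R^2}^tZ\,ds\le C'R^{d-2}.
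\end{equation}
Now consider the localized energy
\[
H=\int_D\phi^2\Big(\frac12A_{ij}\del_iu\cdot\del_ju+\frac\gamma4|u|^4\Big)dx .
\]
By \eqref{garding} it satisfies $C^{-1}Z-CR^{-2}Y\le H\le CZ$. Since $\del_tu=0$ on
$\del D$,
\[
H'=-\int_D\phi^2|\del_tu|^2\,dx-2\int_D\phi\,\del_i\phi\,A_{ij}\del_ju\cdot\del_tu\,dx
\le CR^{-2}Z .
\]
Integrate from $s$ to $t$ and average over $s\in(t-R^2,t)$. With \eqref{YZ} this
gives $H(t)\le C'R^{d-4}$, and hence $Z(t)\le C'R^{d-4}$. Since $d\le3$, letting
$R\to\infty$ shows that $u=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} K.~Abe and Y.~Giga, Analyticity of the Stokes semigroup in spaces of
bounded functions, \emph{Acta Math.} 211 (2013), 1--46.

\bibitem{AB} P.~Auscher and S.~Bechtel, Existence and uniqueness of weak solutions
to quasilinear PDEs with critical data, arXiv:2605.00439.

\bibitem{BM} J.~M.~Ball and A.~Majumdar, Nematic liquid crystals: from Maier-Saupe
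to a continuum theory, \emph{Mol. Cryst. Liq. Cryst.} 525 (2010), 1--11.

\bibitem{CSX} Y.~Cai, J.~Shen and X.~Xu, A stable scheme and its convergence
analysis for a 2D dynamic Q-tensor model of nematic liquid crystals,
\emph{Math. Models Methods Appl. Sci.} 27 (2017), 1459--1488.

\bibitem{CM} D.~Cioranescu and F.~Murat, A strange term coming from nowhere, in
\emph{Topics in the Mathematical Modelling of Composite Materials},
Birkh\"auser, 1997, 45--93.

\bibitem{CL} A.~Contreras and X.~Lamy, Singular perturbation of manifold-valued
maps with anisotropic energy, arXiv:1809.05170.

\bibitem{DHP} R.~Denk, M.~Hieber and J.~Pr\"uss, Optimal $L^p$-$L^q$-estimates for
parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257
(2007), 193--224.

\bibitem{DH} M.~Dindo\v s and S.~Hwang, The Dirichlet boundary problem for second
order parabolic operators satisfying a Carleson condition,
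\emph{Rev. Mat. Iberoam.} 34 (2018), 767--810.

\bibitem{DHM} M.~Dindo\v s, S.~Hwang and M.~Mitrea, The $L^p$ Dirichlet boundary
problem for second order elliptic systems with rough coefficients,
arXiv:1708.02289.

\bibitem{FHM} Z.~Feng, M.-C.~Hong and Y.~Mei, Existence and convergence of the
Beris-Edwards system with general Landau-de Gennes energy, arXiv:2112.04074.

\bibitem{GS} B.~Gidas and J.~Spruck, A priori bounds for positive solutions of
nonlinear elliptic equations, \emph{Comm. Partial Differential Equations} 6 (1981),
883--901.

\bibitem{HD} J.~Huang and S.~Ding, Global well-posedness for the dynamical Q-tensor
model of liquid crystals, arXiv:1405.1863.

\bibitem{IXZ} G.~Iyer, X.~Xu and A.~D.~Zarnescu, Dynamic cubic instability in a 2D
Q-tensor model for liquid crystals, \emph{Math. Models Methods Appl. Sci.} 25
(2015), 1477--1517; arXiv:1406.4571.

\bibitem{KP} C.~E.~Kenig and J.~Pipher, The Dirichlet problem for elliptic equations
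with drift terms, \emph{Publ. Mat.} 45 (2001), 199--217.

\bibitem{KL} H.~Koch and T.~Lamm, Geometric flows with rough initial data,
\emph{Asian J. Math.} 16 (2012), 209--235.

\bibitem{KM} G.~Kresin and V.~Maz'ya, \emph{Maximum Principles and Sharp Constants
for Solutions of Elliptic and Parabolic Systems}, Amer. Math. Soc., 2012.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LW} Y.~Liu and W.~Wang, On the initial boundary value problem of a
Navier-Stokes/$Q$-tensor model for liquid crystals, arXiv:1606.05216.

\bibitem{LWX} Y.~Liu, H.~Wu and X.~Xu, Global well-posedness of the two dimensional
Beris-Edwards system with general Landau-de Gennes free energy, arXiv:1810.09961.

\end{thebibliography}
\end{document}
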